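# Locality of the Renormalized Hamiltonian from Imperfect Real-Space Mutual Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenggenhager *et al.* argued that a coarse-graining which retains all real-space mutual information (RSMI) does not increase the range of interactions. They left open what can be proved when information is lost. We prove bounds in terms of the lost information, in every dimension and at every positive temperature. For any Hamiltonian and any block rule, the renormalized measure is a mixture of Gibbs measures of the original range, with mean relative entropy at most the information lost about the neighbouring spins. For a dense class of finite-range Hamiltonians, which contains the Ising and Potts models, this loss is at most a constant times the RSMI deficit, uniformly in the block size. If the deficit is at most a small $\delta$ for every block label, couplings of range $r$ are $O(\delta)^{r-1}$, and this exponent is optimal. A condition on the Hamiltonian is necessary: we construct a nearest-neighbour model whose unique RSMI maximizer is perfect and yet produces a non-Gibbsian measure. The bounds also control correlations in renormalized disorder.

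## I. Introduction

A block-spin transformation [1] is useful when the new Hamiltonian stays local. This is not automatic, and for familiar rules the new Hamiltonian may fail to exist [2]. Koch-Janusz and Ringel [3] proposed to select the rule by maximizing the information that a block variable holds about the system beyond a buffer. Later work related this real-space mutual information (RSMI) to the relevant operators of the theory [4,5].

Lenggenhager, Gökmen, Ringel, Huber and Koch-Janusz [6] connected the RSMI to locality. They proved that a *perfect* rule, one that loses no RSMI, makes the two sides of a block conditionally independent once the buffer is summed out. They concluded that the range of interactions cannot grow. That last step excludes an exact cancellation by assumption, and it needs a further assumption above one dimension. For imperfect rules they gave evidence from the Ising chain and posed the decay of couplings as an open problem.

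The closest subsequent result is due to Bertoni and Renes [7]. In one dimension they bounded the conditional mutual information across a coarse-grained block by the information lost about the *adjacent* spins. They asked whether an approximate Hammersley–Clifford theorem turns such bounds into statements about the Hamiltonian. They also asked how far the buffered RSMI controls the couplings at all.

Here we address these three questions. We approximate the full renormalized measure by Hamiltonians of the original range, for arbitrary rules. We then prove a reverse data-processing inequality across the buffer, which makes the losses of Refs. [6] and [7] equivalent up to a constant. It leads to exponential bounds on all renormalized couplings. We also show that the cancellation excluded in Ref. [6] can occur.

Section II fixes the setting and Sec. III states the bounds. Section IV shows on the Ising chain that the decay exponent is optimal. Section V gives the counterexample, Sec. VI treats disorder, and Sec. VII concludes. The appendices contain the proofs and a comparison with other work.

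## II. The RSMI deficit

Consider spins $x_a$ with $n\ge2$ values on a $D$-dimensional torus of side $N$. The reduced Hamiltonian is a sum of finite terms, $\mathcal K=\sum_A k_A(x_A)$, and $P=e^{\mathcal K}/Z$. Distances are taken in the maximum norm, $\|\cdot\|$ is the supremum norm, and logarithms are natural.

The torus is tiled by cubic blocks $\mathcal V_j$ of side $L$. A rule $T_j(h|v)$ maps block $j$ to a hidden variable $\mathcal H_j$ with finitely many labels. Rules may be stochastic and may depend on $j$. Unused labels are discarded. The renormalized Hamiltonian and measure are

$$e^{\mathcal K'[h]}=\sum_x e^{\mathcal K[x]}\prod_jT_j(h_j|v_j),\qquad P'=e^{\mathcal K'}/Z. \tag{1}$$

We call a Hamiltonian of the hiddens, or its Gibbs measure, *range-preserving* if each term involves either one block or a set of blocks met by a single term of $\mathcal K$.

The environment $\mathcal E_j$ consists of the sites at distance greater than $b$ from $\mathcal V_j$. The proposition of Ref. [6] uses the buffer width $b=L$. The *RSMI deficit* and the *short-range loss* are

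$$\begin{aligned}\delta_j&=I(\mathcal V_j:\mathcal E_j)-I(\mathcal H_j:\mathcal E_j)=I(\mathcal V_j:\mathcal E_j|\mathcal H_j),\\ \epsilon_j&=I(\mathcal V_j:\mathcal V_j^c)-I(\mathcal H_j:\mathcal V_j^c)=I(\mathcal V_j:\mathcal V_j^c|\mathcal H_j),\end{aligned}\tag{2}$$

where $\mathcal V_j^c$ is the complement of the block. Maximizing the RSMI minimizes $\delta_j$, while Ref. [7] minimizes $\epsilon_j$. Data processing gives $\delta_j\le\epsilon_j$.

The deficit is the average over labels of $\delta_j(h)=I(\mathcal V_j:\mathcal E_j|\mathcal H_j=h)$. We write $\delta_*=\max_{j,h}\delta_j(h)$, so that $\delta_*\le\max_{j,h}\delta_j/P(\mathcal H_j=h)$.

**Definition.** $\mathcal K$ is *transparent*, with range $R$, if:

1. every pair of sites $\{a,a+Re_\mu\}$ along a lattice axis carries a term whose $n\times n$ Boltzmann matrix $t=(e^{k(\alpha,\beta)})_{\alpha\beta}$ is invertible;
2. all other terms, which are otherwise arbitrary, have diameter less than $R$.

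Nearest-neighbour Ising and Potts models with nonzero couplings of either sign, in arbitrary fields, are transparent with $R=1$. Any finite-range Hamiltonian becomes transparent after adding an arbitrarily weak Potts coupling at a distance $R$ beyond its range. The class is therefore dense.

For a transparent Hamiltonian let $J$ bound $\sum_{A\ni a}\|k_A\|$ for all sites $a$, and let $\tau$ bound the moduli of the entries of all the matrices $t^{-1}$. Define

$$\begin{gathered}w=R(b+R),\qquad \nu=(b+R)(2w+1)^{D-1},\qquad\Theta=(n^2\tau e^{2J})^{\nu},\\ M=2DRn(2w+1)^{D-1},\qquad C=M(1+8J\Theta^2).\end{gathered}\tag{3}$$

None of these constants depends on $L$, $N$ or the rules. We assume $L\ge R$ and $N\ge L+2w$.

The *boundary layer* $\partial\mathcal V_j$ consists of the $R$ outermost layers of the block. It has $\omega\le2DRL^{D-1}$ sites, and terms connecting the block to the outside meet the block only there.

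## III. Optimality: bounds on the measure and on the Hamiltonian

The first result needs no assumption on the system (proof in Appendix A).

**Proposition 1.** *For any Hamiltonian and any rules there are range-preserving Gibbs measures $Q_s$ and probabilities $\mu(s)$ such that*

$$P'=\sum_s\mu(s)Q_s,\qquad \sum_s\mu(s)\,D_{\rm KL}(Q_s\|P')\le\sum_j\epsilon_j. \tag{4}$$

*This holds for every finite spin system and every partition into blocks, and in that generality the factor $1$ on the right is optimal.*

Each $Q_s$ arises by choosing one representative block configuration per label, evaluating $\mathcal K$ on the representatives, and adding single-block fields. Recall that $D_{\rm KL}(Q\|P')$ is the error of the variational free energy with trial measure $Q$. A trial Hamiltonian of the original range thus reproduces $\log Z$ to within $\sum_j\epsilon_j$.

The RSMI does not see the neighbouring spins, so Eq. (4) says nothing about it yet. The next result bridges the buffer (proof in Appendix B).

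**Proposition 2.** *If $\mathcal K$ is transparent, then every rule satisfies*

$$\delta_j\le\epsilon_j\le C\,\delta_j. \tag{5}$$

The reason is that invertible bonds allow each boundary spin to be replaced, inside expectation values, by a bounded observable beyond the buffer. No decay of correlations is used, so Eq. (5) also holds at criticality and at phase coexistence. It implies that within any family of rules, the RSMI maximizer minimizes the short-range loss up to the factor $C$.

**Corollary 1.** *Let $\mathcal K$ be transparent and the rules arbitrary.*

*(a) Equation (4) holds with $C\sum_j\delta_j$ on the right.*

*(b) Partition the blocks into sets $A_-,A_0,A_+$ so that no term of $\mathcal K$ meets both $A_-$ and $A_+$. Then*

$$I(\mathcal H_{A_-}:\mathcal H_{A_+}|\mathcal H_{A_0})\le C\sum_{j\in A_0}\delta_j. \tag{6}$$

*(c) The explicit range-preserving measure $\bar Q$ of Eq. (B7) satisfies*

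$$D_{\rm KL}(P'\|\bar Q)\le16J\Theta^2\omega\sum_j\delta_j. \tag{7}$$

Part (b) extends Proposition 1 of Ref. [6] to imperfect rules, to any separating surface, and with no variables summed out. The measure $\bar Q$ is a mean-field approximation in the spirit of the first cumulant of Ref. [8]. It is translation invariant whenever the system and the rules are.

We turn to the couplings themselves. Call two blocks adjacent if they touch, so that each has at most $\Delta=3^D-1$ neighbours. For a set of blocks $\Gamma$, let $\bar\Gamma$ be $\Gamma$ together with its neighbours. Put

$$\delta_0=\frac{e^{-4J\omega}}{32e^2\Delta\,\Theta^2}. \tag{8}$$

**Proposition 3.** *Let $\mathcal K$ be transparent and $\delta_*\le\delta_0$. Then*

$$\mathcal K'=\mathcal K'_0+\sum_\Gamma\Phi_\Gamma ,\tag{9}$$

*where $\mathcal K_0'$ is range-preserving, $\Gamma$ runs over nonempty connected sets of blocks, and $\Phi_\Gamma$ depends only on the hiddens in $\bar\Gamma$. For every block $j$ and every $k\ge1$, uniformly in $N$,*

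$$\sum_{\Gamma:\ j\in\bar\Gamma,\ |\Gamma|\ge k}\|\Phi_\Gamma\|\le(\delta_*/\delta_0)^k. \tag{10}$$

The proof is in Appendix C. The set $\bar\Gamma$ has diameter at most $|\Gamma|+1$ and at most $(\Delta-1)|\Gamma|+2$ elements. Among the generated terms containing a given block, therefore:

- those of range at least $r\ge2$ have total strength at most $(\delta_*/\delta_0)^{r-1}$;
- those involving at least $m\ge3$ blocks have total strength at most $(\delta_*/\delta_0)^{(m-2)/(\Delta-1)}$.

These are the two kinds of complexity whose decay was observed in Ref. [6]. The same methods identify all perfect rules.

**Corollary 2.** *For transparent $\mathcal K$, a rule is perfect if and only if $\mathcal H_j$ determines $\partial\mathcal V_j$. If all rules are perfect, $\mathcal K'$ is exactly range-preserving. A rule with $q$ labels obeys*

$$\delta_j\ge c\,L^{D-1}-\log q,\qquad c=\frac{e^{-2J}}{4n\Theta^2(2w+1)^{D-1}}. \tag{11}$$

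For transparent models this proves the conclusion of Ref. [6] in every dimension, with neither of its additional assumptions. It also shows what a small deficit costs: at fixed buffer width, $\log q$ must grow like the surface of the block. A related area-law obstacle to block-spin methods is discussed in Ref. [9].

## IV. Soluble example: the Ising chain

We show that the exponent $r-1$ cannot be increased. Take $\mathcal K=K\sum_ax_ax_{a+1}$ with $K\ne0$ on a long ring, and $L\ge2$. Let $\mathcal H_i=(h_i^-,h_i^+)$ report the two end spins of block $i$, with both signs reversed with probability $p$.

By spin-flip symmetry the probability of a reversal given any label is also $p$. Two independent block configurations drawn given the label thus differ on average in at most $4p$ boundary spins. Equation (B5) and convexity of relative entropy give $\delta_*\le16Jp$, with $J=2|K|$.

Write $y_i=h_i^+h_{i+1}^-$, $\varphi_i=e^{-2Ky_i}$ and $\theta=p/(1-p)$. Up to single-block terms, $\mathcal K'=K\sum_iy_i+\log\Xi$, where

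$$\Xi=\sum_{\zeta_i=\pm1}\ \prod_{i:\,\zeta_i=-1}\theta_i\prod_{i:\,\zeta_i\ne\zeta_{i+1}}\varphi_i \tag{12}$$

and all $\theta_i=\theta$. We expand in the noise, as is customary for hidden Markov chains [10], and extract the coefficient $K'_r$ of $y_0\cdots y_{r-1}$. This coupling has range $r\ge2$.

Only monomials in the $\theta_i$ with connected support occur in $\log\Xi$. The lowest one that involves both $y_0$ and $y_{r-1}$ is $\theta_1\cdots\theta_{r-1}$. To find its coefficient, set all other $\theta_i$ to zero and sum over the $\zeta_i$ from left to right:

$$\Xi=\prod_{i=0}^{r-1}(1+\varphi_i\rho_i),\qquad\rho_0=0,\qquad \rho_{i+1}=\theta_{i+1}\frac{\varphi_i+\rho_i}{1+\varphi_i\rho_i}.$$

Here $\rho_{i+1}=\theta_{i+1}[\varphi_i+(1-\varphi_i^2)\rho_i+O(\rho_i^2)]$, and only the last factor of $\Xi$ contains $\theta_{r-1}$. The coefficient is therefore $\varphi_0\varphi_{r-1}\prod_{i=1}^{r-2}(1-\varphi_i^2)$. Using $\varphi_i=\cosh2K-y_i\sinh2K$ we obtain

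$$K'_r=\sinh^2(2K)\,\sinh^{r-2}(4K)\,\theta^{r-1}+O(\theta^r). \tag{13}$$

Thus $|K_r'|$ is at least a constant times $\delta_*^{\,r-1}$ as $p\to0$. This coupling involves $r+1$ blocks, so in one dimension the many-body exponent is optimal too.

## V. A perfect rule without a local Hamiltonian

Invertibility cannot simply be dropped. Take an Ising chain with $L=b=2$, and keep only the three bonds that join the last spin of block $-1$, through block $0$, to the first spin of block $1$. Block $0$ is independent of its environment, so erasing it is a perfect rule. If the other blocks are kept, this creates a coupling $\operatorname{artanh}(\tanh^3K)$ between blocks $-1$ and $1$.

The failure can be much more severe, even with translation invariance and a unique optimum (proof in Appendix D).

**Proposition 4.** *There is a translation-invariant two-dimensional Hamiltonian with finite energies, coupling only nearest-neighbour blocks, with the following properties when the buffer is one layer of blocks.*

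*(a) Among rules with at most 36 labels the RSMI has a unique maximizer up to relabelling, and this maximizer is perfect.*

*(b) For every $r\ge1$ and all large $N$, every decomposition $\mathcal K'=\sum_AK'_A$ of the resulting Hamiltonian satisfies*

$$\sum_{A\,\ni\,(0,0),\,(0,r)}\|K'_A\|\ge\tfrac15. \tag{14}$$

The couplings do not decay at all, and in infinite volume the renormalized measure is not Gibbsian. The factorization proved in Ref. [6] holds in this model. Its Corollary 2, on the range of interactions, is false without a condition such as transparency.

## VI. Disordered systems

Let the terms $k_A$ be independent random functions, with every realization transparent for common $R,J,\tau$. By Corollary 2 the perfect rules are the same for all realizations. They are stable under changes of disorder anywhere, including the block and the buffer. Proposition 2 of Ref. [6] allowed changes only in the environment, in one dimension.

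For imperfect rules, fix the label sets and let $T_j$ depend only on the terms that meet block $j$. Define a renormalized coupling $K'_f$ as the uniform average of $f\mathcal K'$ over all labels. Here $f$ is a fixed function with $|f|\le1$ and with zero average over the label of some block $j$. For binary hiddens this includes the coefficient of every spin product containing $h_j$.

**Corollary 3.** *Suppose $\delta_*\le\kappa\delta_0$ in every realization, with $\kappa\le1$. For every $k\ge1$, the coupling $K'_f$ is within $\kappa^k$ of a function of the terms that meet blocks at distance at most $k$ from $j$.*

Couplings attached to blocks more than $2k+1$ apart are thus within $\kappa^k$ of independent random variables, in any dimension. The proof is in Appendix C.

## VII. Conclusions and Outlook

The information discarded by a block rule bounds the nonlocality it creates. For the short-range loss this is true of every system. For the buffered RSMI it is true of transparent systems and false in general. Near a perfect rule the couplings decay exponentially, with the optimal power of the deficit.

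The results have limits. Our constant $C$ grows exponentially with $b^D$, and $\delta_0$ is exponentially small in the surface of the block. We treat a single RG step, and we do not prove that the best *one-spin* rule for a critical model yields a local Hamiltonian. By Eq. (11), for $D\ge2$ and large blocks at fixed buffer width, that question cannot be settled by smallness of the deficit. Extensions to continuous spins and to quantum systems are also open.

## Appendix A: The mixture representation

Let $\pi_j(v|h)=P(\mathcal V_j=v|\mathcal H_j=h)$ and $\pi(x|h)=\prod_j\pi_j(v_j|h_j)$. We compare the joint law $P(x,h)$ with $\tilde P(x,h)=P'(h)\pi(x|h)$. They have the same support because $P(x)>0$. Ordering the blocks, the chain rule gives

$$D_{\rm KL}(P\|\tilde P)=\sum_jI(\mathcal V_j:\mathcal V_{<j},\mathcal H_{\ne j}|\mathcal H_j)\le\sum_j\epsilon_j. \tag{A1}$$

The inequality is data processing, since $(\mathcal V_{<j},\mathcal H_{\ne j})$ is generated from $\mathcal V_j^c$ alone.

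*Proof of Proposition 1.* For every block $j$ and every label of that block, draw independently a representative $s_j(h_j)$ from $\pi_j(\cdot|h_j)$. Let $s(h)$ be the spin configuration assembled from the $s_j(h_j)$, and set

$$\tilde Q_s(h)=\frac{P(s(h),h)}{\pi(s(h)|h)},\qquad Z_s=\sum_h\tilde Q_s(h),\qquad Q_s=\tilde Q_s/Z_s.$$

Up to a constant and single-block terms, $\log\tilde Q_s(h)$ equals $\mathcal K[s(h)]$. Hence $Q_s$ is range-preserving.

For fixed $h$ the configuration $s(h)$ has law $\pi(\cdot|h)$. Consequently $\mathbb E_s\tilde Q_s(h)=P'(h)$ and $\mathbb E_sZ_s=1$. The weights $\mu(s)=\Pr(s)Z_s$ therefore sum to one and satisfy $\sum_s\mu(s)Q_s=P'$. Moreover,

$$\begin{aligned}\sum_s\mu(s)D_{\rm KL}(Q_s\|P')&=\mathbb E_s\sum_h\tilde Q_s(h)\log\frac{\tilde Q_s(h)}{P'(h)}-\mathbb E_s[Z_s\log Z_s]\\&=D_{\rm KL}(P\|\tilde P)-\mathbb E_s[Z_s\log Z_s].\end{aligned}$$

Jensen's inequality gives $\mathbb E_s[Z_s\log Z_s]\ge0$, so Eq. (4) follows from Eq. (A1).

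For optimality take $\mathcal K=K(x_1x_2+x_2x_3)$ with one Ising spin per block. Keep $x_1,x_3$ and erase $x_2$. Then $\sum_j\epsilon_j\le\log2$, and the range-preserving measures are products. As $K\to\infty$, $P'$ tends to the uniform law on $\{x_1=x_3\}$. The only products supported on that set are point masses, at relative entropy $\log2$. By compactness and lower semicontinuity, $\liminf_{K\to\infty}\inf_QD_{\rm KL}(Q\|P')\ge\log2$. ∎

## Appendix B: Reading the boundary through the buffer

We fix a block and drop its index.

**Lemma 1.** *Fix a face of $\mathcal V$, one of the $R$ layers next to it, and a spin value $\alpha$. For each site $a$ of that layer there is a function $O_a(\mathcal E)$ with $\|O_a\|\le\Theta$ such that*

$$\mathbb E\Big[\prod_{a\in A}O_a\,\Big|\,\mathcal V\Big]=\prod_{a\in A}\mathbf 1[x_a=\alpha] \tag{B1}$$

*for every set $A$ of sites in the layer with mutual distances greater than $2w$.*

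*Proof.* Choose coordinates so that the face has first coordinate $0$ and outward normal $e_1$.

*One step.* Let $a'$ be a site and $y=a'+Re_1$. Given all other spins, $x_y=\beta$ has probability proportional to $t(x_{a'},\beta)G(\beta)$, where $G$ collects the remaining terms containing $y$. By transparency, $G$ involves only sites with first coordinate larger than that of $a'$.

For any function $F$, display only its arguments $(x_{a'},x_y)$ and define

$$\tilde F(\beta)=\frac1{G(\beta)}\sum_{\beta',\beta''}t^{-1}(\beta,\beta')\,t(\beta',\beta'')\,G(\beta'')\,F(\beta',\beta''). \tag{B2}$$

This function does not depend on $x_{a'}$. Multiplying by $t(x_{a'},\beta)G(\beta)$ and summing over $\beta$ shows that

$$\mathbb E[\tilde F|x_{\ne y}]=\mathbb E[F|x_{\ne y}]. \tag{B3}$$

Also $\|\tilde F\|\le n^2\tau e^{2J}\|F\|$, and this factor exceeds one because $tt^{-1}=1$. Any new arguments of $\tilde F$ lie between $1$ and $2R$ layers beyond $a'$, and within lateral distance $R$ of it.

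*Iteration.* Start with $F=\mathbf 1[x_a=\alpha]$. Eliminate its arguments layer by layer, up to and including layer $b$, and call the result $O_a$. At most $b+R$ layers are treated, and each widens the support laterally by at most $R$. All sites involved therefore lie in a box $B_a$ of lateral radius $w$ around $a$, with first coordinate in $(-R,b+2R]$.

There are at most $\nu$ steps, so $\|O_a\|\le\Theta$. The arguments of $O_a$ have first coordinate in $[b+1,b+2R]$. Since $N\ge L+2w$, the box does not wrap around the torus, and these arguments belong to $\mathcal E$.

*Products.* The boxes $B_a$ with $a\in A$ are disjoint. Every site $y$ used in a step has first coordinate in $[1,b+R]$, so it lies outside $\mathcal V$. It also lies outside the other boxes. By Eq. (B3), no step changes the expectation of the product over $A$ multiplied by an arbitrary function of $\mathcal V$. This is Eq. (B1). ∎

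**Lemma 2.** *Let $v,v'$ be independent samples from $\pi(\cdot|h)$. Then $\Pr(\partial v\ne\partial v')\le8\Theta^2\delta(h)$.*

*Proof.* Let $P_v=P(\mathcal E|\mathcal V=v)$, let $\bar P$ be its average under $\pi(\cdot|h)$, and let ${\rm TV}$ denote total variation distance. If $\partial v\ne\partial v'$, Lemma 1 supplies an observable bounded by $\Theta$ whose means under $P_v$ and $P_{v'}$ differ by one. Hence ${\rm TV}(P_v,P_{v'})\ge1/(2\Theta)$. The triangle inequality and Pinsker's inequality then give

$$\frac{\Pr(\partial v\ne\partial v')}{4\Theta^2}\le4\,\mathbb E\,{\rm TV}(P_v,\bar P)^2\le2\,\mathbb E\,D_{\rm KL}(P_v\|\bar P)=2\delta(h).\qquad∎$$

*Proof of Proposition 2.* Sort the pairs $(a,\alpha)$, with $a\in\partial\mathcal V$, into $M$ classes. A class is specified by a face, a layer, the lateral coordinates of $a$ modulo $2w+1$, and the value $\alpha$. Every pair belongs to at least one class, and Lemma 1 applies to every subset of a class.

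*Step 1: a memoryless channel.* Fix a class $\ell$. Given $\mathcal E$, draw independent signs $Y_a$ with means $O_a/\Theta$, and call the collection $Y^\ell$. Expand $\prod_a\frac12(1+Y_aO_a/\Theta)$ and use Eq. (B1). This shows that given $\mathcal V$ the signs are independent, with means $\mathbf 1[x_a=\alpha]/\Theta$. By data processing,

$$I(\mathcal V:Y^\ell|\mathcal H)\le\delta.$$

This inequality involves only the law of $(\mathcal V,\mathcal H,Y^\ell)$. We may therefore redraw all the $Y^\ell$ directly from $\mathcal V$, with fresh independent noise for each class. For the whole collection $Y$, conditional independence then gives $I(\mathcal V:Y|\mathcal H)\le M\delta$.

*Step 2: the residual uncertainty.* Order the sites in a class. The chain rule and Pinsker's inequality give

$$\delta\ge\sum_aI(\mathcal V:Y_a|Y^\ell_{<a},\mathcal H)\ge\frac1{2\Theta^2}\sum_a\mathbb E\,{\rm Var}\big(\mathbf 1[x_a=\alpha]\,\big|\,Y^\ell_{<a},\mathcal H\big). \tag{B4}$$

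Conditioning on all of $Y$ can only lower the mean variances.

Let $\mathcal V'$ be an independent copy of $\mathcal V$ given $(Y,\mathcal H)$, and let $d$ count the boundary spins at which two block configurations differ. The conditional variances at a site, summed over $\alpha$, equal the probability that the copies differ there. Summing Eq. (B4) over classes thus yields

$$\mathbb E\,d(\mathcal V,\mathcal V')\le2M\Theta^2\delta.$$

*Step 3: the remaining information.* Changing one boundary spin changes the coupling to $\mathcal V^c$ by at most $2J$. Including the change in normalization,

$$\big|\log P(\mathcal V^c|v)-\log P(\mathcal V^c|v')\big|\le4J\,d(v,v'). \tag{B5}$$

The law $P(\mathcal V^c|Y,\mathcal H)$ is the average of $P(\mathcal V^c|\mathcal V')$ over $\mathcal V'$. Convexity of relative entropy and Eq. (B5) give $I(\mathcal V:\mathcal V^c|Y,\mathcal H)\le4J\,\mathbb E\,d(\mathcal V,\mathcal V')$. Therefore

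$$\epsilon\le I(\mathcal V:Y|\mathcal H)+I(\mathcal V:\mathcal V^c|Y,\mathcal H)\le M\delta+8JM\Theta^2\delta.\qquad∎ \tag{B6}$$

*Proof of Corollary 1.* Part (a) combines Propositions 1 and 2.

For (b), data processing and the Markov property of $P$ give

$$I(\mathcal H_{A_-}:\mathcal H_{A_+}|\mathcal H_{A_0})\le I(\mathcal V_{A_-}:\mathcal V_{A_0},\mathcal V_{A_+}|\mathcal H_{A_0})=I(\mathcal V_{A_-}:\mathcal V_{A_0}|\mathcal H_{A_0}).$$

Expand the last expression by the chain rule over $j\in A_0$. As in Eq. (A1), the $j$th term is at most $\epsilon_j\le C\delta_j$.

For (c), define

$$\bar Q\propto e^{\bar{\mathcal K}},\qquad \bar{\mathcal K}[h]=\sum_x\pi(x|h)\log\frac{P(x,h)}{\pi(x|h)}. \tag{B7}$$

This is range-preserving because $\pi$ is a product. We have $\log P'(h)-\bar{\mathcal K}[h]=D_{\rm KL}(\pi(\cdot|h)\|P(\cdot|h))\ge0$. Hence $\sum_he^{\bar{\mathcal K}}\le1$ and $D_{\rm KL}(P'\|\bar Q)\le D_{\rm KL}(\tilde P\|P)$.

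Let $\mathcal K_1$ be the sum of the inter-block terms of $\mathcal K$. Apart from $\mathcal K_1$, the function $\log(P/\tilde P)$ consists of functions of $h$ and of single pairs $(v_j,h_j)$. These have the same laws under $P$ and $\tilde P$, so

$$D_{\rm KL}(\tilde P\|P)+D_{\rm KL}(P\|\tilde P)=\mathbb E_P\mathcal K_1-\mathbb E_{\tilde P}\mathcal K_1.$$

Draw $(x,h)$ from $P$ and then $x'$ from $\pi(\cdot|h)$. The right side is at most $2J\omega\sum_j\Pr(\partial v_j\ne\partial v_j')$. Given $h_j$, the blocks $v_j,v_j'$ are independent samples from $\pi_j(\cdot|h_j)$, so Lemma 2 gives Eq. (7). ∎

*Proof of Corollary 2.* If $\delta=0$, Lemma 2 shows that each label fixes the boundary layer. The converse holds because $P(\mathcal E|\mathcal V)$ depends only on $\partial\mathcal V$. Exact preservation of the range is Proposition 3 with $\delta_*=0$.

For Eq. (11), apply Eq. (B4) to the constant rule, whose deficit is $I(\mathcal V:\mathcal E)$. Choose a class with at least $[L/(2w+1)]^{D-1}$ sites. Conditioning further on all spins except $x_a$ lowers the mean variance. Each value of $x_a$ then still has probability at least $e^{-2J}/n$, so the variance is at least $e^{-2J}/(2n)$. Thus $I(\mathcal V:\mathcal E)\ge cL^{D-1}$, while $I(\mathcal H:\mathcal E)\le\log q$ for any rule with $q$ labels. ∎

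## Appendix C: The effective Hamiltonian

We use the Kotecký–Preiss criterion [11], in the form of Theorem 5.4 of Ref. [12]. Let $\Xi$ be the sum of $\prod W_\gamma$ over families of pairwise compatible polymers, each polymer being incompatible with itself. Suppose that $|W_\gamma|\le\bar W_\gamma$ and that

$$\sum_{\gamma'\text{ incompatible with }\gamma}\bar W_{\gamma'}e^{|\gamma'|}\le|\gamma|\quad\text{for all }\gamma. \tag{C1}$$

Then $\log\Xi=\sum_{p\ge1}\sum_{\gamma_1,\dots,\gamma_p}\psi(\gamma_1,\dots,\gamma_p)\prod_iW_{\gamma_i}$. The coefficients $\psi$ are symmetric and independent of the weights. They vanish unless the incompatibility graph of the tuple is connected, and they obey

$$\sum_{p\ge1}p\sum_{\gamma_2,\dots,\gamma_p}|\psi(\gamma_1,\dots,\gamma_p)|\prod_{i\ge2}\bar W_{\gamma_i}\le e^{|\gamma_1|}. \tag{C2}$$

We also use that, in a graph of maximal degree $\Delta$, at most $(e\Delta)^{k-1}$ connected sets of size $k$ contain a given vertex [13].

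*Proof of Proposition 3.* Let $\xi_j(h)$ be the most probable boundary pattern under $\pi_j(\cdot|h)$. Its probability is at least the probability that two samples agree. By Lemma 2 all other patterns together have probability at most $8\Theta^2\delta_*\le\frac12$.

Let $\mathcal K^{(j)}$ collect the terms inside block $j$. Sum $T_j(h|v)e^{\mathcal K^{(j)}[v]}$ over the configurations with $\partial v=\xi_j(h)$ to get $z_j(h)$, and over the others to get $z_j^+(h)$. The posterior $\pi_j(v|h)$ equals this summand times a function of $v$ that varies by a factor of at most $e^{2J\omega}$. Hence

$$z_j^+(h)/z_j(h)\le16\Theta^2e^{2J\omega}\delta_*<1. \tag{C3}$$

Define the range-preserving Hamiltonian

$$\mathcal K_0'[h]=\sum_j\log z_j(h_j)+\mathcal K_1[\xi(h)].$$

In the sum (1), call block $j$ *wrong* if $\partial v_j\ne\xi_j(h_j)$. Polymers are the connected components of the set of wrong blocks. Two polymers are compatible if they neither overlap nor touch.

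Because $L\ge R$, each term of $\mathcal K_1$ involves mutually adjacent blocks and so meets at most one component. It follows that $e^{\mathcal K'}=e^{\mathcal K_0'}\,\Xi$, with

$$W_\gamma=\sum_{v_\gamma\text{ all wrong}}e^{\mathcal K_1[v_\gamma,\xi]-\mathcal K_1[\xi]}\prod_{j\in\gamma}\frac{T_j(h_j|v_j)\,e^{\mathcal K^{(j)}[v_j]}}{z_j(h_j)}.$$

Here blocks outside $\gamma$ carry the patterns $\xi$. The weight depends only on the hiddens in $\bar\gamma$. Each wrong block changes $\mathcal K_1$ by at most $2J\omega$, so Eqs. (C3) and (8) give

$$0\le W_\gamma\le(\delta_*/\delta_0)^{|\gamma|}\,\bar W_\gamma,\qquad\bar W_\gamma=(2e^2\Delta)^{-|\gamma|}.$$

For each block $j$,

$$\sum_{\gamma\ni j}\bar W_\gamma e^{|\gamma|}\le\sum_{k\ge1}(e\Delta)^{k-1}(2e\Delta)^{-k}=\frac1{e\Delta}. \tag{C4}$$

A polymer incompatible with $\gamma$ contains one of at most $(\Delta+1)|\gamma|$ blocks. Since $(\Delta+1)/(e\Delta)<1$, condition (C1) holds.

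Let $\Phi_\Gamma$ collect the tuples in $\log\Xi$ whose union is $\Gamma$. By Eqs. (C2) and (C4), the tuples whose union contains a given block have total absolute weight at most $1/(e\Delta)$ when evaluated with $\bar W$. If $j\in\bar\Gamma$, then $\Gamma$ contains one of at most $\Delta+1$ given blocks. If $|\Gamma|\ge k$, the true weights supply a further factor of at most $(\delta_*/\delta_0)^k$, uniformly in $h$. This proves Eq. (10). ∎

*Proof of Corollary 3.* Terms of Eq. (9) that do not depend on $h_j$ average to zero against $f$. Dropping the remaining $\Phi_\Gamma$ with $|\Gamma|\ge k$ costs at most $\kappa^k$. What is left involves only blocks within distance $k$ of $j$. It is built from their rules, the terms meeting them, and their patterns $\xi_i$.

These patterns are determined locally as well. By Eq. (C3), $\xi_i(h)$ is the unique boundary pattern that maximizes the corresponding sum of $T_i(h|v)e^{\mathcal K^{(i)}[v]}$. ∎

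## Appendix D: The counterexample

Each site $j$ of a large two-dimensional torus is one block. It carries signs $\sigma_j,u_j,u_j',u_j''$ and a pair $\eta_j=(\eta_{j,1},\eta_{j,2})\in\{-1,0,1\}^2$. Fix an injective function $g:\{-1,0,1\}^2\to(0,1)$, put $m_j=u_jg(\eta_j)$, and take

$$P\propto\prod_j(1+m_ju'_{j+e_1})\big(1+\tfrac12u_j'u''_{j+e_1}\big)\prod_{\mu=1,2}\big(1+\tfrac9{10}\eta_{j,\mu}\sigma_j\sigma_{j+e_\mu}\big). \tag{D1}$$

All factors are positive and couple nearest neighbours. To sample $P$, draw $\sigma$ and $u$ uniformly, and then draw $\eta$, $u'$ and $u''$ in turn from the displayed factors.

*Proof of Proposition 4(a).* The pair $(\sigma_0,\eta_0)$ is generated from $\sigma_0,\sigma_{e_1},\sigma_{e_2}$ and private noise. No pair $(\sigma_j,\eta_j)$ in $\mathcal E_0$ uses these three spins, so $(\sigma_0,\eta_0)$ is independent of all those pairs.

Given $\eta$, the triples $(u_j,u'_{j+e_1},u''_{j+2e_1})$ are independent. If $j$ is in the buffer, summing over $u_j$ removes the dependence of its triple on $\eta_j$. Only the triples with $j=0,-e_1,-2e_1$ meet $\mathcal V_0$. The second leaves $u_0'$ uniform. Summing over the middle variables of the other two gives

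$$P(\mathcal E_0|\mathcal V_0)=P(\mathcal E_0)\big(1+\tfrac12m_0u''_{2e_1}\big)\big(1+\tfrac12m_{-2e_1}u_0''\big). \tag{D2}$$

Under $P(\mathcal E_0)$, the sign $u''_{2e_1}$ is uniform and independent of the rest, and $m_{-2e_1}$ has zero mean and positive variance. The conditional means of these two variables therefore determine $m_0$ and $u_0''$. Two block states give the same law (D2) exactly when they share $(\eta_0,u_0,u_0'')$, which takes 36 values.

A rule is perfect exactly when all states compatible with a label give the same law of $\mathcal E_0$. With at most 36 labels, the only such rule is $\mathcal H_j=(\eta_j,u_j,u_j'')$, up to relabelling. It alone attains the upper bound $I(\mathcal V_0:\mathcal E_0)$. ∎

The same summation shows that this rule is perfect for whole rows and columns, which is the hypothesis of Ref. [6] in two dimensions.

*Proof of Proposition 4(b).* Summing over $\sigma$ and $u'$ gives

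$$P'\propto Z(\eta)\prod_j\big(1+\tfrac12m_ju''_{j+2e_1}\big),\qquad Z(\eta)=\sum_\sigma\prod_{j,\mu}\big(1+\tfrac9{10}\eta_{j,\mu}\sigma_j\sigma_{j+e_\mu}\big).$$

Fix $u=u''=1$, so that the product over $j$ contributes only single-block terms. Set $\eta=1$ on the bonds inside each of the squares $[-r,0]\times[0,r]$ and $[1,r+1]\times[0,r]$. Put $\eta=\alpha\in\{0,1\}$ on the bond from $(0,0)$ to $(1,0)$, and $\eta=\beta\in\{\pm1\}$ on the bond from $(0,r)$ to $(1,r)$. Set $\eta=0$ elsewhere.

Each square is a free Ising ferromagnet with $\tanh K=9/10$, that is, $e^{-2K}=1/19$. Let $\chi_r$ be its correlation between two corners on one side. Spin-flip symmetry in each square gives

$$Z(\eta)={\rm const}\times\big(1+\tfrac{81}{100}\,\alpha\beta\,\chi_r^2\big). \tag{D3}$$

We bound $\chi_r$ by a Peierls argument. If the two corner spins differ, some minimal cut separating them consists of unsatisfied bonds. Such a cut is a dual path from the side between the corners to one of the other three sides.

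A path crossing $\ell$ bonds must start within distance $\ell$ of one of the two corners, so there are at most $2\ell\,3^{\ell-1}$ such paths. Flipping all spins on one side of a given cut shows that its bonds are all unsatisfied with probability at most $19^{-\ell}$. Thus

$$\chi_r\ge1-2\sum_{\ell\ge1}2\ell\,3^{\ell-1}19^{-\ell}=1-\tfrac{76}{256}>0.7.$$

By Eq. (D3), the mixed difference of $\mathcal K'$ in $\alpha$ and $\beta$ exceeds $\log(1.39/0.61)>0.8$. The variable $\alpha$ belongs to block $(0,0)$ and $\beta$ to block $(0,r)$. Only terms $K_A'$ containing both blocks contribute to this difference, each by at most $4\|K'_A\|$. This proves Eq. (14). ∎

The sampling procedure also defines $P$ on $\mathbb Z^2$. The zero bonds around the squares make the calculation independent of the labels farther away. As $r\to\infty$, the configurations with $\beta=\pm1$ converge to a common limit, while their conditional probabilities at the origin stay apart. This is an essential discontinuity, which rules out a Gibbs measure [2].

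## Appendix E: Comparison with other work

Exact sufficient conditions for a function of a Markov field to remain Markov were given by Geiger and Al-Bashabsheh [14]. Coarse-grainings with $\epsilon_j=0$ are the correlation-preserving channels of Refs. [15,16]. The estimate (6), written with $\epsilon_j$, is a many-block form of Theorem 1 of Ref. [7]. Its new content is the passage to $\delta_j$. Relative-entropy errors for specific coarse-graining schemes were obtained in Ref. [17] by cluster expansions, whereas Proposition 1 needs no small parameter.

Locality of transformed Hamiltonians is known under mixing conditions on the constrained system [18]. Locality under weak noise has been established in several forms [19–21]. The expansion in Appendix C is a standard one of this kind. The new ingredient of Proposition 3 is that the buffered deficit supplies its small parameter, for arbitrary rules.

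Several ideas in the proofs have precedents. The random representatives resemble the functional representation lemma [22], and decompositions into mixtures of approximate product measures appear in Refs. [23,24]. Moving an operator with an inverse tensor is familiar from injective tensor networks [25]. Equation (B4) is a discrete analogue of the relation between information and estimation error [26]. The geometry of two ordered regions joined by a distant bond comes from the Griffiths singularity random field [27].
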